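\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main results}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathfrak H}
\newcommand{\XX}{\mathfrak X}
\newcommand{\PP}{\mathfrak P}
\newcommand{\J}{\mathbf J}
\newcommand{\AbCat}{\mathbf{AbCat}}
\newcommand{\pEx}{\mathbf{pEx}}
\newcommand{\Triang}{\mathbf{Triang}}
\newcommand{\di}{\mathrm{di}}
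\newcommand{\Kp}{K^{\partial}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nsb}{Nsb}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator*{\colim}{colim}

\title[The di-exact reflection and algebraic $K$-theory]{The di-exact reflection of the category of abelian categories and algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abelian, Puppe exact and triangulated categories form $2$-homological $2$-categories, but none of the three is di-exact: Noether's second isomorphism theorem fails for their quotients. We determine what happens when that theorem is imposed universally. We first prove that a homological category with modular lattices of normal subobjects has a di-exact reflection with the same objects, kernels and cokernels. For abelian categories we show that the functors to be inverted are exactly those occurring in Quillen's d\'evissage theorem. We then prove that algebraic $K$-theory is a hom-functor of the reflection. In the reflection of Puppe exact categories, the space of maps from the free exact category on one object to an abelian category is its partial $K$-theory, whose group completion is Quillen's $K$-theory space. In the reflection of abelian categories, the maps out of the module category of an Artin algebra form the partial $K$-theory of the objects on which that algebra acts. Finally, every exact functor to a di-exact target annihilates all abelian categories if it retains noninvertible $2$-cells, and annihilates all enhanced triangulated categories even if it does not.
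\end{abstract}
\maketitle

\section*{Introduction}

Two Serre subcategories $\M,\N$ of an abelian category determine an exact functor
\begin{equation}\label{eq:noether}
 \M/(\M\cap\N)\longrightarrow(\M\vee\N)/\N .
\end{equation}
If abelian categories behaved like abelian groups, this would be an equivalence. A good part of the analogy is valid. Extending work of Grandis \cite{Grandis92,Grandis13}, Caviglia, Janelidze, Mesiti and Reimaa \cite{CJMR} proved that the $2$-category $\AbCat$ of abelian categories is $2$-homological, with Serre subcategories as kernels and Serre quotients as cokernels. They proved the same for Puppe exact and for triangulated categories. In each case, however, they found an example in which \eqref{eq:noether} is not an equivalence. Thus these $2$-categories are not \emph{di-exact} in the sense of Peschke and Van der Linden \cite{PVdL}. This is a serious obstacle, because di-exactness is the hypothesis under which the Snake Lemma is proved. Caviglia, Mesiti and Van der Linden \cite{CMV} established a two-dimensional Snake Lemma, and applied it to abelian categories by keeping only those in which \eqref{eq:noether} is always an equivalence.

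We keep all abelian categories and change the morphisms. We show that there is a universal exact functor from $\AbCat$ to a di-exact category, and that it changes neither the objects, nor the lattices of Serre subcategories, nor the Serre quotients. The functors \eqref{eq:noether} which it inverts turn out to be precisely the inclusions in Quillen's d\'evissage theorem \cite[\S5]{Quillen}. So the diagram lemmas of di-exact categories hold for arbitrary abelian categories up to d\'evissage, and no smaller correction would do.

The reflection is naturally an $\infty$-category, and our principal result is that \emph{algebraic $K$-theory is one of its hom-functors}. The reason is already visible in the counterexample of \cite[Section~2]{CJMR}. There \eqref{eq:noether} is the inclusion of the semisimple objects among the representations of the quiver $\bullet\to\bullet$. An exact linear functor out of this category of representations is a short exact sequence, and restriction to the semisimple objects extracts its two outer terms. Inverting that one functor therefore identifies an extension with the sum of its ends. We prove that inverting all the functors \eqref{eq:noether} imposes the higher coherent forms of this relation and nothing else. The resulting space is the partial $K$-theory of Yuan \cite{Yuan}, which is also modelled by the monoidal categories of Clausen and Jansen \cite{CJ,Jansen}. Its group completion is Quillen's $K$-theory.

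This should be compared with the universal properties of $K$-theory due to Tabuada \cite{Tabuada}, Blumberg, Gepner and Tabuada \cite{BGT}, and Barwick \cite{Barwick}. Those concern dg categories, stable $\infty$-categories and Waldhausen $\infty$-categories. They take additivity or localization as an axiom, and impose it after passing to presheaves. Here no objects are adjoined, and the only axiom is an isomorphism theorem of elementary algebra.

Section~\ref{sec:framework} fixes the language and states the results. Section~\ref{sec:reflection} constructs the reflection whenever the lattices of normal subobjects are modular. This is a converse, up to localization, to Afsa's theorem that di-exactness implies modularity \cite[Theorem~4.3.5]{Afsa}. Section~\ref{sec:devissage} identifies the inverted functors, and Section~\ref{sec:K} computes the mapping spaces. Section~\ref{sec:limits} shows that the construction has no analogue retaining noninvertible $2$-cells, and none for triangulated categories. In this last respect the two main examples of \cite{CJMR} behave in opposite ways.

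\setcounter{tocdepth}{1}
\tableofcontents

\section{The framework and the main statements}\label{sec:framework}

\subsection{Kernels in the presence of higher invertible cells}

Abelian, Puppe exact and triangulated categories are small in a fixed universe. The categories they form, and the localizations of these, are taken in a larger one. We write $\Map$ for mapping spaces in an $\infty$-category $\XX$, and $h\XX$ for its homotopy category.

In a pointed category with kernels and cokernels, a morphism is \emph{normal} if it is a cokernel followed by a kernel. The category is \emph{di-exact} if $qm$ is normal for every kernel $m\colon M\to X$ and every cokernel $q\colon X\to Q$. It is \emph{homological} if kernels compose, cokernels compose, and $qm$ is normal whenever $\ker q$ factors through $m$. It is \emph{Puppe exact} if all its morphisms are normal.

\begin{definition}
An $\infty$-category $\XX$ with a zero object is \emph{strongly pointed} if the component of the zero map in each $\Map(X,Y)$ is contractible. In that case we call fibres and cofibres \emph{kernels} and \emph{cokernels}. We say that $\XX$ is \emph{homological}, respectively \emph{di-exact}, if it is strongly pointed, has all kernels and cokernels, and $h\XX$ is homological, respectively di-exact. A functor is \emph{exact} if it preserves the zero object, kernels and cokernels.
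\end{definition}

By strong pointedness, $k\colon K\to X$ is a kernel of $f$ exactly when, for every $T$, it identifies $\Map(T,K)$ with the union of those components of $\Map(T,X)$ on which composition with $f$ is null. Hence kernels in $\XX$ are kernels in $h\XX$. When all kernels exist the converse follows from their uniqueness. The same holds for cokernels, so exactness of a functor can be tested on homotopy categories.

For ordinary categories the definition gives nothing new. A $2$-homological $2$-category in the sense of \cite{CJMR} becomes a homological $\infty$-category when its noninvertible $2$-cells are discarded. Its kernels are the $2$-kernels, and its homotopy category is the $1$-truncation \cite[Section~1]{CJMR}. Except in Theorem~\ref{thm:twocells}, we always regard $2$-categories in this way.

\subsection{Normal subobjects and Noether morphisms}

The kernels with codomain $X$ form a bounded lattice $\Nsb(X)$, whose elements we denote by their domains. A morphism $f\colon X\to Y$ has direct and inverse image maps
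\[
 f_*M=\ker\coker(M\to X\to Y),\qquad f^*N=\ker(X\to Y\to Y/N).
\]
They are functorial in $f$, the first is left adjoint to the second, and exact functors commute with both. The kernel of $f$ is $f^*0$ and its cokernel is $Y/f_*X$. In a homological category the following also hold \cite{Grandis92,Grandis13}.
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=14mm]
\item Direct image along $M\to X$ identifies $\Nsb(M)$ with the interval $[0,M]$. Inverse image along $X\to X/N$ identifies $\Nsb(X/N)$ with $[N,X]$, and direct image then becomes $S\mapsto S\vee N$.
\item If $N\le M$, the normal subobject of $X/N$ corresponding to $M$ is $M/N$, and the quotient by it is $X/M$.
\end{enumerate}

\begin{definition}
A \emph{Noether morphism} in a homological $\infty$-category is a morphism isomorphic to a composite $M\to X\to X/N$, where $M,N\in\Nsb(X)$ satisfy $M\wedge N=0$ and $M\vee N=X$.
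\end{definition}

Isomorphisms are Noether morphisms. For arbitrary $M,N\in\Nsb(X)$, the composite $M\to X/N$ factors as
\begin{equation}\label{eq:factor}
 M\longrightarrow M/(M\wedge N)\longrightarrow(M\vee N)/N\longrightarrow X/N .
\end{equation}
The first arrow is a cokernel and the last is a kernel. The middle arrow is a Noether morphism, by (N1) and (N2) applied to $(M\vee N)/(M\wedge N)$.

\begin{lemma}\label{lem:forced}
Let $\Phi\colon\HH\to\XX$ be exact, with $\HH$ homological and $\XX$ di-exact.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi$ inverts every Noether morphism.
\item If $S\le T$ and $N$ are normal subobjects of $X$ with $T\wedge N=0$ and $S\vee N=X$, then $\Phi(T/S)\simeq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A Noether morphism $w$ is a kernel followed by a cokernel, and its own kernel and cokernel are zero. The same is then true of $\Phi w$. So $\Phi w$ is normal with zero kernel and cokernel, and hence invertible. In (ii), both $S\to X/N$ and $T\to X/N$ are Noether morphisms. Thus $\Phi$ inverts $S\to T$ and annihilates its cokernel.
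\end{proof}

We write $L\colon\HH\to\HH^{\di}$ for the $\infty$-categorical localization at the Noether morphisms, and usually suppress $L$ on objects. The category $h\HH^{\di}$ is the ordinary localization of $h\HH$.

\subsection{Exact categories and their partial $K$-theory}

Let $\pEx$ consist of Puppe exact categories and exact functors. For a commutative ring $R$, let $\AbCat_R$ consist of $R$-linear abelian categories and exact $R$-linear functors, so that $\AbCat=\AbCat_{\mathbb Z}$. Let $\Triang$ consist of triangulated categories and exact functors. All three are homological \cite[Main results]{CJMR}. In the first two, the normal subobjects are the \emph{Serre subcategories}, those closed under subobjects, quotients and extensions. In $\Triang$ they are the thick subcategories. Following \cite{CJMR}, we write $\J$ for the Puppe exact category with one nonzero object and one nonzero morphism. An exact functor $\J\to\A$ is the same as an object of $\A$.

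For a Puppe exact category $\A$, let $s_n\A$ be the groupoid of commutative diagrams $(a_{ij})_{0\le i\le j\le n}$ in which $a_{ii}=0$ and every $a_{ij}\to a_{il}\to a_{jl}$ is short exact. It is equivalent to the groupoid of flags $a_{01}\subseteq\dots\subseteq a_{0n}$. These groupoids form Waldhausen's simplicial space $s_\bullet\A$.

Let $\Seg$ be the left adjoint to the inclusion of Segal spaces among simplicial spaces, and call the maps it inverts \emph{Segal equivalences}. Since \v Cech nerves and constant objects are Segal spaces, $\Seg$ changes neither the space of vertices nor the geometric realization. Hence
\[
 \Kp(\A)=\Seg(s_\bullet\A)_1
\]
is an $\mathbb E_1$-monoid with group completion $\Omega|s_\bullet\A|$. For abelian $\A$, it is Yuan's \emph{partial $K$-theory} \cite[Section~4.1]{Yuan}, and its group completion is Quillen's space $K(\A)$ \cite[\S1.9]{Waldhausen}.

For an $R$-algebra $\Lambda$, let $\fmod\Lambda$ be the category of finitely generated right modules. For $\A\in\AbCat_R$, let $\A_\Lambda$ be the abelian category of objects $a$ equipped with an $R$-algebra map $\Lambda\to\operatorname{End}(a)$.

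\begin{maintheorem}\leavevmode
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Let $\HH$ be homological with all lattices $\Nsb(X)$ modular. Then $\HH^{\di}$ is homological and di-exact, and $L$ is the universal exact functor from $\HH$ to a di-exact $\infty$-category. It induces isomorphisms on all lattices of normal subobjects. This applies to $\pEx$ and to $\AbCat_R$.
\item The Noether morphisms of $\AbCat_R$ are, up to equivalence, exactly the inclusions satisfying the hypotheses of Quillen's d\'evissage theorem.
\item There are equivalences, natural in $\A$,
\[
 \Map_{\pEx^{\di}}(\J,\A)\simeq\Kp(\A),\qquad
 \Map_{\AbCat_R^{\di}}(\fmod\Lambda,\A)\simeq\Kp(\A_\Lambda),
\]
where $\Lambda$ is any $R$-algebra of finite length as an $R$-module. In particular, the $K$-theory space of every abelian category is the group completion of a mapping space of $\pEx^{\di}$.
\item Every exact pseudofunctor from the full $2$-category $\AbCat_R$ to a $2$-di-exact $2$-category is zero. Every exact functor from $\Triang$ to a di-exact $\infty$-category annihilates the homotopy categories of all stable $\infty$-categories.
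\end{enumerate}
\end{maintheorem}

Part (A) is Theorem~\ref{thm:reflection} with Lemma~\ref{lem:distributive}. Parts (B) and (C) are Theorems~\ref{thm:devissage} and~\ref{thm:K}. Part (D) consists of Theorems~\ref{thm:twocells} and~\ref{thm:triang}.

\section{Localization at the Noether morphisms}\label{sec:reflection}

In this section $\HH$ is homological, every $\Nsb(X)$ is modular, and $W$ is the class of Noether morphisms. We have no calculus of fractions for $W$. Instead we express kernels and cokernels as adjoint functors, and let the adjunctions descend. We use three standard facts about a localization $L\colon\C\to\C[W^{-1}]$ at a class containing the isomorphisms. For the first two see \cite[Section~7.1]{Cisinski}; the third is a case of \cite[Proposition~2.1.4]{Hinich}.
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=14mm]
\item Restriction identifies $\Fun(\C[W^{-1}],\XX)$ with the full subcategory of $\Fun(\C,\XX)$ on the functors inverting $W$. Localization commutes with finite products of pairs $(\C,W)$.
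\item If both functors of an adjunction preserve the classes being inverted, they induce an adjunction between the localizations, with the induced unit and counit.
\item If $\PP'\to\C[W^{-1}]$ is a cocartesian fibration and $\PP\to\C$ is its pullback, then $\PP\to\PP'$ is the localization at the cocartesian morphisms lying over $W$.
\end{enumerate}

\subsection{Stability under normal subobjects and quotients}

\begin{lemma}\label{lem:stable}
Let $w\colon X\to Y$ be a Noether morphism. Then $w_*\colon\Nsb(X)\to\Nsb(Y)$ is an isomorphism. For every $S\in\Nsb(X)$, the induced morphisms $S\to w_*S$ and $X/S\to Y/w_*S$ are Noether morphisms.
\end{lemma}
\begin{proof}
Write $w$ as $M\to Z\to Z/N$ with $M,N$ complementary. By (N1), $w_*$ is the map $S\mapsto S\vee N$ from $[0,M]$ to $[N,Z]$, which is an isomorphism by modularity. The first induced morphism is $S\to(S\vee N)/N$, and $S,N$ are complementary in $S\vee N$. The second is $M/S\to Z/(S\vee N)$. Here $M/S$ and $(S\vee N)/S$ are complementary in $Z/S$, because $M\wedge(S\vee N)=S$ by modularity.
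\end{proof}

Consequently the functor $X\mapsto\Nsb(X)$, $f\mapsto f_*$, from $\HH$ to posets extends to $\HH^{\di}$. We keep the notation $f_*$ for its value on a morphism of $\HH^{\di}$. Up to homotopy, such a morphism is a composite of morphisms of $\HH$ and inverses of Noether morphisms. So $f_*$ still has a right adjoint $f^*$.

\subsection{Kernels and cokernels after localization}

\begin{proposition}\label{prop:UP}
Let $N\in\Nsb(X)$. In $\HH^{\di}$, composition with $X\to X/N$ and with $N\to X$ gives equivalences
\begin{align}
 \Map(X/N,Y)&\simeq\{f\in\Map(X,Y)\mid f_*N=0\},\label{eq:coker}\\
 \Map(T,N)&\simeq\{u\in\Map(T,X)\mid u_*T\le N\},\label{eq:ker}
\end{align}
where the right sides are unions of components.
\end{proposition}
\begin{proof}
Let $\PP\to\HH$ and $\PP'\to\HH^{\di}$ be the cocartesian fibrations classified by $\Nsb$ and by its extension. In both, an object is a pair $(X,N)$ with $N\in\Nsb(X)$. The maps $(X,M)\to(Y,N)$ form the union of those components of the mapping space of the base on which $f_*M\le N$. By (L3), $\PP'$ is the localization of $\PP$ at the class $V$ of morphisms $w\colon(X,S)\to(Y,w_*S)$ with $w\in W$.

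Both fibrations have sections $e_0X=(X,0)$ and $e_1X=(X,X)$. In $\HH$, the formulas \eqref{eq:coker} and \eqref{eq:ker} are the universal properties of the cokernel $X/N$ and of the kernel $N$. They say that $e_0\colon\HH\to\PP$ has left adjoint $(X,N)\mapsto X/N$, and that $e_1$ has right adjoint $(X,N)\mapsto N$.

By Lemma~\ref{lem:stable}, the two sections send $W$ into $V$, and their adjoints send $V$ into $W$. By (L2), both adjunctions descend to adjunctions between $\HH^{\di}$ and $\PP'$. Their equivalences of mapping spaces are \eqref{eq:coker} and \eqref{eq:ker}.
\end{proof}

\begin{theorem}[The di-exact reflection]\label{thm:reflection}
Let $\HH$ be a homological $\infty$-category with modular lattices of normal subobjects.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\HH^{\di}$ is homological and di-exact. The functor $L$ is exact and induces isomorphisms $\Nsb(X)\cong\Nsb(LX)$.
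\item For every di-exact $\XX$, composition with $L$ is an equivalence from the $\infty$-category of exact functors $\HH^{\di}\to\XX$ to that of exact functors $\HH\to\XX$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Strong pointedness.}
The functor from $\HH$ to the terminal category has the zero object as both its adjoints. By (L2), $L0$ is a zero object. Take $N=X$ in \eqref{eq:coker}. It shows that $f\colon X\to Y$ is null exactly when $f_*X=0$, and that the null maps form a contractible space.

\smallskip\noindent\emph{Kernels and cokernels.}
Let $f\colon X\to Y$ be any morphism of $\HH^{\di}$. A composite $gf$ is null exactly when $g_*(f_*X)=0$. So $Y\to Y/f_*X$ is a cokernel of $f$, by \eqref{eq:coker}. A composite $fu$, with $u\colon T\to X$, is null exactly when $u_*T\le f^*0$. So $f^*0\to X$ is a kernel of $f$, by \eqref{eq:ker}. Thus $L$ is exact and $\Nsb(X)\to\Nsb(LX)$ is surjective. This map also reflects the order: by \eqref{eq:ker}, $M\to X$ factors through $N$ in $\HH^{\di}$ only if $M\le N$.

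\smallskip\noindent\emph{The axioms.}
Every kernel with codomain $LX$ is, up to an isomorphism of its domain, the image of a kernel $M\to X$. Applying this to $X$ and then to $M$ shows that a composite of two kernels is isomorphic to the image of such a composite in $\HH$. Hence it is a kernel. Dually, cokernels compose. A kernel followed by a cokernel is isomorphic to the image of some $M\to X\to X/N$. It is normal because $L$ inverts the middle arrow of \eqref{eq:factor}. This proves (i).

\smallskip\noindent\emph{The universal property.}
An exact $\Phi\colon\HH\to\XX$ inverts $W$ by Lemma~\ref{lem:forced}. In view of (L1), it remains to show that its extension $\overline\Phi$ to $\HH^{\di}$ is exact. Consider the identities
\[
 \Phi(f^*N)=(\overline\Phi f)^*(\Phi N),\qquad
 \Phi(f_*M)=(\overline\Phi f)_*(\Phi M),
\]
required for all $M$ and $N$. They hold when $f$ comes from $\HH$. They pass from an invertible $f$ to its inverse, and they are stable under composition. So they hold for every $f\colon X\to Y$ in $\HH^{\di}$. The cases $N=0$ and $M=X$ say that $\overline\Phi$ preserves the kernel and the cokernel of $f$.
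\end{proof}

Taking $\XX$ to be an ordinary category shows that $h\HH^{\di}$ is the di-exact reflection of $h\HH$ in the one-dimensional sense.

\begin{remark}[Modularity is necessary]
Suppose that some lattice $\Nsb(X)$ of a homological $\infty$-category is not modular. It then contains $S<T$ and $N$ with $T\wedge N\le S$ and $T\le S\vee N$. Apply Lemma~\ref{lem:forced}(ii) in $(S\vee N)/(T\wedge N)$. It shows that every exact functor to a di-exact target annihilates the nonzero object $T/S$.
\end{remark}

\section{Noether morphisms of exact categories and d\'evissage}\label{sec:devissage}

In a Puppe exact category, the subobjects of an object $a$ form a modular lattice $\Sub(a)$, and the usual isomorphism theorems hold \cite{Grandis12}. For a Serre subcategory $\N$, the quotient functor $q\colon\A\to\A/\N$ is exact, is the identity on objects, and annihilates exactly $\N$. Every subobject of $qa$ is the image of a subobject of $a$, and
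\begin{equation}\label{eq:hom}
 (\A/\N)(qa,qb)=\colim\A(a',b/b'),
\end{equation}
where $a'\le a$ and $b'\le b$ range over the subobjects with $a/a',b'\in\N$. See \cite[Section~2]{CJMR}. The quotients in $\AbCat_R$ have the same underlying categories.

\subsection{Noether morphisms are d\'evissage functors}

\begin{lemma}\label{lem:distributive}
The join $\M\vee\N$ of two Serre subcategories consists of the objects having a finite filtration each of whose factors lies in $\M$ or in $\N$. The lattice of Serre subcategories is distributive. Hence Theorem~\ref{thm:reflection} applies to $\pEx$ and to $\AbCat_R$.
\end{lemma}
\begin{proof}
Such filtrations induce filtrations of the same kind on subobjects and quotients, and can be concatenated along extensions. This proves the first assertion. If the filtered object lies in a third Serre subcategory $\mathcal S$, so do the factors. Thus $\mathcal S\cap(\M\vee\N)\subseteq(\mathcal S\cap\M)\vee(\mathcal S\cap\N)$.
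\end{proof}

\begin{definition}
A nonempty full replete subcategory $\B$ of a Puppe exact category $\A$ is a \emph{d\'evissage subcategory} if the following hold.
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=14mm]
\item $\B$ is closed under subobjects and quotients.
\item Let $x,y\in\Sub(a)$. If $x,y\in\B$, then $x\vee y\in\B$. If $a/x,a/y\in\B$, then $a/(x\wedge y)\in\B$.
\item Every object of $\A$ has a finite filtration with factors in $\B$.
\end{enumerate}
A \emph{d\'evissage functor} is a fully faithful morphism of $\pEx$ or $\AbCat_R$ whose essential image is a d\'evissage subcategory.
\end{definition}

If $\A$ is abelian and (D1) holds, then (D2) is equivalent to closure under finite direct sums. So in that case these are the hypotheses of \cite[\S5, Theorem~4]{Quillen}.

\begin{proposition}\label{prop:noether-dev}
In $\pEx$ and in $\AbCat_R$, every Noether morphism is a d\'evissage functor.
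\end{proposition}
\begin{proof}
Let $\M,\N$ be complementary Serre subcategories of $\A$, and let $\B$ be the essential image of $\M$ in $\A/\N$. If $a,b\in\M$, then the objects $a/a'$ and $b'$ in \eqref{eq:hom} lie in $\M\cap\N=0$. So $\M\to\A/\N$ is fully faithful. Condition (D1) holds because subobjects lift along $q$, and (D3) follows from Lemma~\ref{lem:distributive}.

For (D2), let $x,y\in\Sub(a)$ with $qx,qy\in\B$. Choose an isomorphism $qx\to qm$ with $m\in\M$. As $m$ has no nonzero subobject in $\N$, it is represented by a morphism $x_1\to m$ with $x/x_1\in\N$. The kernel $x_0$ of this morphism lies in $\N$, and $x_1/x_0\in\M$. Choose $y_0\le y_1\le y$ in the same way. The object
\[
 (x_1\vee y_1)/(x_0\vee y_0)
\]
is an extension of a quotient of $y_1/y_0$ by a quotient of $x_1/x_0$, so it lies in $\M$. Its image under $q$ is $qx\vee qy$. This proves the first half of (D2). The second half is the first half for $\A^{\mathrm{op}}$.
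\end{proof}

\subsection{Every abelian d\'evissage is a Noether morphism}

The converse rests on describing $\B$ as the vanishing locus of a natural transformation. We use a theorem of Freyd \cite[Chapters~6 and~7]{Freyd}: an additive functor from a small abelian category to abelian groups which preserves monomorphisms embeds in an exact functor, namely its injective envelope.

\begin{lemma}\label{lem:theta}
Let $\A\in\AbCat_R$, and let $\B\subseteq\A$ be a full subcategory closed under subobjects, quotients and finite direct sums. There are exact $R$-linear functors $P,P'$ from $\A$ to $R$-modules, and a natural transformation $\theta\colon P\to P'$, such that $\theta_a=0$ if and only if $a\in\B$.
\end{lemma}
\begin{proof}
The action of $R$ on $\A$ makes every additive functor to abelian groups, and every transformation between two such, $R$-linear. So we may ignore $R$.

Embed $\bigoplus_{c\in\A}\A(c,-)$ in an exact functor $P$. Let $P_\B(a)\subseteq P(a)$ be the union of the subgroups $P(b)$, where $b\le a$ and $b\in\B$. The union is directed, and $P_\B$ is a subfunctor because $\B$ is closed under quotients. If $a$ and $b$ are subobjects of $a'$, exactness gives $P(a)\cap P(b)=P(a\wedge b)$. Hence $P(a)\cap P_\B(a')=P_\B(a)$, which means that $P/P_\B$ preserves monomorphisms. Embed $P/P_\B$ in an exact functor $P'$, and let $\theta$ be the composite $P\to P/P_\B\to P'$.

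If $a\in\B$, then $P_\B(a)=P(a)$ and $\theta_a=0$. Conversely, suppose $\theta_a=0$. Then the element $1_a\in\A(a,a)\subseteq P(a)$ lies in $P(b)$ for some $b\le a$ in $\B$. Its image in $P(a/b)$ is therefore zero. That image is the projection $a\to a/b$, so $a=b\in\B$.
\end{proof}

\begin{theorem}\label{thm:devissage}
A morphism of $\AbCat_R$ is a Noether morphism if and only if it is a d\'evissage functor. Thus $\AbCat_R^{\di}$ is the localization of $\AbCat_R$ at the d\'evissage functors.
\end{theorem}
\begin{proof}
One implication is Proposition~\ref{prop:noether-dev}. For the other, let $\B\subseteq\A$ be a d\'evissage subcategory, and take $\theta$ as in Lemma~\ref{lem:theta}. We apply the gluing construction of MacPherson and Vilonen \cite{MV}. Choose an infinite cardinal $\kappa$ bounding the cardinalities of all $P(a)$. Let $\A'$ be the category of quadruples $(a,V,\alpha,\beta)$, where $a\in\A$, $V$ is an $R$-module of cardinality at most $\kappa$, and
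\[
 P(a)\xrightarrow{\ \alpha\ }V\xrightarrow{\ \beta\ }P'(a),\qquad\beta\alpha=\theta_a .
\]
Since $P$ and $P'$ are exact, $\A'$ is an essentially small $R$-linear abelian category, with kernels and cokernels computed on $a$ and on $V$. Let $\M$ be the Serre subcategory defined by $V=0$, and $\N$ the one defined by $a=0$. Then $\M\cap\N=0$.

The projection $\pi\colon\A'\to\A$ is exact with kernel $\N$. It has the section $\sigma a=(a,P(a),1,\theta_a)$. The transformation $(1,\alpha)\colon\sigma\pi\to1$ has kernels and cokernels in $\N$, so it becomes invertible in $\A'/\N$. Hence $\pi$ induces an equivalence $\A'/\N\simeq\A$.

An object of $\M$ is an object $a$ with $\theta_a=0$. So this equivalence identifies $\M\to\A'/\N$ with the inclusion of $\B$. Finally, $(\M\vee\N)/\N$ is a Serre subcategory of $\A$ containing $\B$. By (D3) it is all of $\A$, and therefore $\M\vee\N=\A'$.
\end{proof}

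\begin{remark}
The functor $\pi$ is the pullback, along $\theta$, of the functor which composes the two arrows in a representation of $1\to2\to3$. That functor is the quotient used for the counterexample in \cite[Section~2]{CJMR}. Once large modules are allowed, every d\'evissage is thus pulled back from that one example.
\end{remark}

\begin{corollary}[The Snake Lemma up to d\'evissage]
Let $(F',F,F'')$ be a morphism between two Serre quotient sequences in $\AbCat_R$. Suppose that each of the three functors is a Serre quotient followed by a full embedding with image closed under subquotients. Then their kernels and cokernels, formed in $\AbCat_R$, fit into an exact sequence in $h\AbCat_R^{\di}$:
\[
 \Ker F'\to\Ker F\to\Ker F''\to\Coker F'\to\Coker F\to\Coker F''.
\]
\end{corollary}
\begin{proof}
Such an embedding is a d\'evissage functor into the Serre subcategory generated by its image, followed by the inclusion of that subcategory. So the three functors become normal in the reflection. In a di-exact category, a morphism of short exact sequences with normal components has the displayed exact sequence \cite{PVdL,CMV}. Its terms are as stated because $L$ is exact.
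\end{proof}

\section{Partial $K$-theory as a mapping space}\label{sec:K}

There are two things to prove. Inverting the Noether morphisms must force the Segal condition on $s_\bullet\A$. Conversely, forcing the Segal condition must already invert every Noether morphism. We begin with the second assertion.

\subsection{Short chains in a lattice}

Let $D$ be a bounded lattice. Let $\lhd$ be a reflexive relation on $D$, contained in $\le$, such that
\begin{equation}\label{eq:tolerance}
 x\lhd y\ \text{ and }\ x'\lhd y'\quad\Longrightarrow\quad
 x\vee x'\lhd y\vee y'\ \text{ and }\ x\wedge x'\lhd y\wedge y'.
\end{equation}
If $x\lhd y$ and $x\le x'\le y'\le y$, then joining with $x'$ and meeting with $y'$ gives $x'\lhd y'$. So the chains $x_0\le\dots\le x_n$ with $x_0\lhd x_n$ form a simplicial subset $N^{\lhd}D$ of the nerve $ND$. We regard both as discrete simplicial spaces. The use of joins and meets in the next proof is modelled on Quillen's proof of d\'evissage.

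\begin{lemma}\label{lem:lattice}
If there is a chain $0=c_0\lhd c_1\lhd\dots\lhd c_m=1$, then $N^{\lhd}D\to ND$ is a Segal equivalence.
\end{lemma}
\begin{proof}
For a simplicial set $X$, let $\tau X$ be the $\infty$-category it presents in the Joyal model structure. It is the Rezk completion of $\Seg X$ \cite{JT}, so it has the same mapping spaces \cite[Section~14]{Rezk}. Our inclusion is bijective on vertices, and $ND$ is a Segal space. It therefore suffices to show that $\Map(x,y)$ is contractible in $\tau N^{\lhd}D$ whenever $x\le y$. The other mapping spaces are empty, since they map to those of $D$.

For $u\le v$, let $X[u,v]\subseteq N^{\lhd}D$ consist of the chains in the interval $[u,v]$. Write $\Map_{[u,v]}$ for mapping spaces in $\tau X[u,v]$. Suppose $u\lhd u'\le v$, and let $i\colon X[u',v]\to X[u,v]$ be the inclusion. By \eqref{eq:tolerance}, the formula $r(z)=z\vee u'$ defines a retraction of $i$. For a simplex $z_0\le\dots\le z_n$ of $X[u,v]$ we also have
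\[
 z_0=z_0\vee u\ \lhd\ z_n\vee u' .
\]
So all the chains $z_0\le\dots\le z_j\le z_{j+1}\vee u'\le\dots\le z_n\vee u'$ lie in $X[u,v]$. They define a homotopy $\eta\colon X[u,v]\times\Delta^1\to X[u,v]$ from the identity to $ir$, for which $\eta i$ and $r\eta$ are constant.

The functor $\tau$ preserves finite products \cite[Corollary~2.2.5.4]{HTT}. Hence $\eta$ is the unit of an adjunction $\tau r\dashv\tau i$, and
\[
 \Map_{[u,v]}(z,z')\simeq\Map_{[u',v]}(z\vee u',z')\qquad(z'\ge u').
\]
Dually, if $u\le v'\lhd v$, then
\[
 \Map_{[u,v]}(z,z')\simeq\Map_{[u,v']}(z,z'\wedge v')\qquad(z\le v').
\]
Now let $x\le y$. Apply the first formula along the chain $(c_j\wedge y)_j$ from $0$ up to $y$. Then apply the second along the chain $(c_j\vee y)_j$ from $1$ down to $y$. We obtain
\[
 \Map_{[0,1]}(x,y)\simeq\Map_{[y,1]}(y,y)\simeq\Map_{[y,y]}(y,y)\simeq\ast .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:invariance}
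If $\B$ is a d\'evissage subcategory of a Puppe exact category $\A$, then $s_\bullet\B\to s_\bullet\A$ is a Segal equivalence.
\end{proposition}
\begin{proof}
On $\Sub(a)$, put $x\lhd y$ if $x\le y$ and $y/x\in\B$. The object $(y\vee y')/(x\vee x')$ is the join of the images of $y/x$ and $y'/x'$. So (D1) and (D2) give the first conclusion of \eqref{eq:tolerance}, and the second is dual. By (D3) and Lemma~\ref{lem:lattice}, each inclusion $N^{\lhd}\Sub(a)\to N\Sub(a)$ is a Segal equivalence. Segal equivalences are closed under colimits, so it suffices to express $s_\bullet\B\to s_\bullet\A$ as a colimit of these inclusions.

Let $Q\A$ be Quillen's category. Its objects are those of $\A$, and a morphism $a\to a'$ is a pair $x\le y$ in $\Sub(a')$ together with an isomorphism $a\cong y/x$. Such a morphism identifies $\Sub(a)$ with the interval $[x,y]$, compatibly with $\lhd$. We claim that
\begin{equation}\label{eq:colim}
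 \colim_{a\in Q\A}N\Sub(a)\simeq s_\bullet\A,\qquad
 \colim_{a\in Q\A}N^{\lhd}\Sub(a)\simeq s_\bullet\B .
\end{equation}

In degree $n$, the first colimit is the classifying space of the category $E_n$ of pairs $(a,x_0\le\dots\le x_n)$. Choose an object $y/x$ for each pair of subobjects $x\le y$. The functors
\[
 \rho_n\colon E_n\to s_n\A,\qquad(a,x_\bullet)\longmapsto(x_j/x_i)_{i\le j},
\]
then commute with all simplicial operators. Given a diagram $(b_{ij})\in s_n\A$, consider the object $b_{0n}$ with its flag $(b_{0i})_i$. This flag runs from $0$ to $b_{0n}$. So a morphism from it to $(a,x_\bullet)$ must use the interval $[x_0,x_n]$, and is the same as an isomorphism $(b_{ij})\cong\rho_n(a,x_\bullet)$. Thus $\rho_n$ has a left adjoint, and induces an equivalence of classifying spaces.

By (D1), $s_n\B$ is the union of those components of $s_n\A$ on which $b_{0n}\in\B$. Its inverse image in $E_n$ consists of the pairs with $x_0\lhd x_n$. So the first equivalence of \eqref{eq:colim} restricts to the second.
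\end{proof}

For abelian categories, geometric realization of this statement is Quillen's d\'evissage theorem. A d\'evissage theorem for group-completed $K$-theory in a non-additive setting was proved by Campbell and Zakharevich \cite{CZ}.

\subsection{The Segal maps come from Noether morphisms}

Finite coproducts in $\AbCat_R$ are the cartesian products. In $\pEx$ they are the wedges, obtained by identifying the zero objects and allowing only zero morphisms between different summands \cite[Section~2]{CJMR}. We denote both by $\sqcup$.

\begin{lemma}\label{lem:coproducts}
For $\HH=\pEx$ and $\HH=\AbCat_R$, the functor $L$ preserves finite coproducts.
\end{lemma}
\begin{proof}
Let $\M_i,\N_i$ be complementary Serre subcategories of $\A_i$ for $i=1,2$. Then $\M_1\sqcup\M_2$ and $\N_1\sqcup\N_2$ are complementary Serre subcategories of $\A_1\sqcup\A_2$. Cokernels commute with coproducts, so a coproduct of two Noether morphisms is a Noether morphism. By (L1) and (L2), the adjunction between $\sqcup\colon\HH\times\HH\to\HH$ and the diagonal descends. The empty coproduct is the zero object.
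\end{proof}

The category used next is Grandis's universal model of a filtered object; see \cite{Grandis12}.

\begin{lemma}\label{lem:flags}
On $\pEx$, the functor $s_n$ is corepresented by an object $\J_n$, with $\J_0=0$ and $\J_1=\J$. The morphism $\J^{\sqcup n}\to\J_n$ corepresenting the Segal map $s_n\to(s_1)^n$ is a Noether morphism.
\end{lemma}
\begin{proof}
Let $\J_n$ have a zero object and objects $(i,j)$ for $0\le i<j\le n$; we read $(i,i)$ as $0$. There is one nonzero morphism $(i,j)\to(i',j')$ if $i\le i'<j\le j'$, and none otherwise. A composite of two nonzero morphisms is nonzero whenever a nonzero morphism with those endpoints exists.

The nonzero morphism $(i,j)\to(i',j')$ has kernel $(i,i')$ and cokernel $(j,j')$. It factors as a cokernel followed by a kernel through $(i',j)$. So $\J_n$ is Puppe exact. A zero-preserving functor on it is exact precisely when it sends each $(i,j)\to(i,l)\to(j,l)$ to a short exact sequence. Thus $\Map(\J_n,\A)\simeq s_n\A$.

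Let $n\ge1$. In $\J_{2n-1}$, let $\M$ consist of $0$ and the objects $(2i,2i+1)$, and let $\N$ consist of $0$ and the objects $(2i-1,2i)$. Every other object has composition factors of both kinds. Hence $\M$ and $\N$ are complementary Serre subcategories, and $\M\simeq\J^{\sqcup n}$. An exact functor on $\J_{2n-1}$ annihilating $\N$ is a flag $a_1\subseteq\dots\subseteq a_{2n-1}$ with $a_{2i-1}=a_{2i}$. This is the same as a flag with $n$ steps, and restriction to $\M$ extracts its $n$ factors. By the Yoneda lemma, $\J_{2n-1}/\N\simeq\J_n$, and $\M\to\J_{2n-1}/\N$ is the morphism in question.
\end{proof}

\begin{lemma}\label{lem:linearflags}
Let $\Lambda$ be an $R$-algebra of finite length as an $R$-module.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functor $\A\mapsto\A_\Lambda$ preserves d\'evissage functors.
\item If $\Lambda$ is semisimple, then $\A\mapsto s_n(\A_\Lambda)$ is corepresented on $\AbCat_R$ by an object $U^n$, with $U^0=0$ and $U^1=\fmod\Lambda$. The morphism $(U^1)^{\sqcup n}\to U^n$ corepresenting the Segal map is a Noether morphism.
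\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $\B\subseteq\A$ be a d\'evissage subcategory. Then $\B_\Lambda$ is full in $\A_\Lambda$ and closed under subquotients and finite sums. Let $\lambda_1,\dots,\lambda_d$ generate $\Lambda$ as an $R$-module. If $a\in\A_\Lambda$ and $x$ is a subobject of its underlying object, then $\Lambda x=\sum_k\lambda_kx$ is a subobject in $\A_\Lambda$. For $x\le y$, the object $\Lambda y/\Lambda x$ is a quotient of $(y/x)^d$. So $x\mapsto\Lambda x$ turns a filtration with factors in $\B$ into one with factors in $\B_\Lambda$.

For (ii), let $T_n$ be the algebra of upper triangular $n\times n$ matrices over $\Lambda$, and put $U^n=\fmod T_n$. The rows of $T_n$ give projective modules $0=P_0\subset P_1\subset\dots\subset P_n$. Every simple module is a summand of some $P_i/P_{i-1}$. A right exact $R$-linear functor $F\colon U^n\to\A$ is freely determined by its restriction to the full subcategory on the $P_i$. That restriction is an arbitrary chain $FP_1\to\dots\to FP_n$ in $\A_\Lambda$.

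All objects of $U^n$ have finite length. So $F$ is exact if and only if its first left derived functor vanishes on every $P_i/P_{i-1}$. This says that every $FP_{i-1}\to FP_i$ is monic. Hence $\Map(U^n,\A)\simeq s_n(\A_\Lambda)$. The Segal map sends $F$ to the family $\bigl(F(P_i/P_{i-1})\bigr)_i$. It is therefore corepresented by the inclusion $(\fmod\Lambda)^n\to\fmod T_n$ of the semisimple modules. This is a d\'evissage functor, and Theorem~\ref{thm:devissage} applies.
\end{proof}

\subsection{The corepresentability theorem}

\begin{theorem}\label{thm:K}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Naturally in the Puppe exact category $\A$,
\[
 \Map_{\pEx^{\di}}(\J,\A)\simeq\Kp(\A).
\]
\item Let $\Lambda$ be an $R$-algebra of finite length as an $R$-module. Naturally in $\A\in\AbCat_R$,
\[
 \Map_{\AbCat_R^{\di}}(\fmod\Lambda,\A)\simeq\Kp(\A_\Lambda).
\]
In particular, over a field $k$, the category $\fmod k$ corepresents $\Kp$ on $\AbCat_k^{\di}$.
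\end{enumerate}
In both cases the source is a comonoid in the reflection, and the equivalence is one of $\mathbb E_1$-monoids.
\end{theorem}
\begin{proof}
In (ii), let $\Gamma$ be the quotient of $\Lambda$ by its radical. The radical is nilpotent and finitely generated over $R$. Filtering by its powers shows that $\fmod\Gamma\to\fmod\Lambda$ and $\A_\Gamma\to\A_\Lambda$ are d\'evissage functors. By Theorem~\ref{thm:devissage} and Proposition~\ref{prop:invariance}, we may therefore assume that $\Lambda$ is semisimple.

We now treat both cases together. Let $\HH$ be $\pEx$ or $\AbCat_R$, and let $Y(\A)$ be $s_\bullet\A$ or $s_\bullet(\A_\Lambda)$, respectively. By Lemmas~\ref{lem:flags} and~\ref{lem:linearflags} and the Yoneda lemma, $Y\simeq\Map_\HH(U^\bullet,-)$ for a cosimplicial object $U^\bullet$ of $\HH$. Put
\[
 Y'=\Map_{\HH^{\di}}(LU^\bullet,L(-)),\qquad Y''=\Seg\circ Y .
\]
Call a functor from $\HH$ to simplicial spaces \emph{local} if it inverts the Noether morphisms and takes values in Segal spaces. We show that $Y\to Y'$ and $Y\to Y''$ are both initial among maps from $Y$ to local functors.

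By the Yoneda lemma and (L1), applied in each simplicial degree, $Y\to Y'$ is initial among maps to functors inverting the Noether morphisms. By Lemma~\ref{lem:coproducts}, the $n$th Segal map of $Y'(\A)$ is induced by $(U^1)^{\sqcup n}\to U^n$. This is a Noether morphism, so the Segal map is an equivalence. Thus $Y'$ is local.

By definition, $Y\to Y''$ is initial among maps to functors with values in Segal spaces. The functor $Y''$ inverts the Noether morphisms, by Propositions~\ref{prop:noether-dev} and~\ref{prop:invariance} and Lemma~\ref{lem:linearflags}(i). Thus $Y''$ is local.

It follows that $Y'\simeq Y''$ under $Y$. Both are contractible in degree $0$, so this is an equivalence of monoids, with $LU^\bullet$ as the comonoid structure on $LU^1$. In degree $1$ it is the asserted formula.
\end{proof}

\begin{corollary}[A universal property of $K$-theory]\label{cor:universal}
Let $(\HH,U)$ be $(\pEx,\J)$, or $(\AbCat_k,\fmod k)$ for a field $k$. Let $E$ be any functor from $\HH$ to spaces which inverts the functors \eqref{eq:noether}. Then the space of natural transformations $\Kp\to E$ is equivalent to $E(U)$. In particular, $\Kp$ is initial among such functors receiving a natural map from the groupoid of objects $\A\mapsto\A^{\simeq}$.
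\end{corollary}
\begin{proof}
The functor $E$ descends to $\HH^{\di}$, where the Yoneda lemma applies by Theorem~\ref{thm:K}. Since $\A^{\simeq}\simeq\Map_\HH(U,\A)$, the natural maps from the groupoid of objects to $E$ also form the space $E(U)$. The two identifications are compatible because $Y'\simeq Y''$ is an equivalence under $Y$.
\end{proof}

Here $E$ is not assumed to be additive, or to preserve products or filtered colimits.

\begin{remark}[The role of $\J$]
In (i), one cannot replace $\pEx$ by $\AbCat$ and $\J$ by the free abelian category on one object $x$. The exact functors from that category sending $x$ to $\mathbb Z/4$ and to $(\mathbb Z/2)^2$ have different kernels, since only the second annihilates the image of $2\cdot1_x$. As $L$ preserves kernels and distinguishes Serre subcategories, the two functors remain distinct in the reflection. Yet the two groups have the same class in $\pi_0\Kp$ of the category of finite abelian groups. The category $\J$ has no such additional subquotients, which is why (i) covers all abelian categories at once.
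\end{remark}

\section{Noninvertible $2$-cells and the triangulated case}\label{sec:limits}

\subsection{Why noninvertible $2$-cells must be discarded}

A $2$-category is \emph{$2$-di-exact} if it has a strong bizero object, $2$-kernels and $2$-cokernels, and every $2$-kernel followed by a $2$-cokernel is normal. The papers \cite{CJMR} and \cite{CMV} define strong bizero objects differently. We only use that there is a unique $2$-cell between any two parallel null $1$-cells, which holds for both definitions.

\begin{theorem}\label{thm:twocells}
Regard $\AbCat_R$ as a $2$-category with all natural transformations as $2$-cells. Let $\Phi$ be a pseudofunctor from it to a $2$-di-exact $2$-category, preserving the bizero object, $2$-kernels and $2$-cokernels. Then $\Phi\A$ is a bizero object for every $\A$.
\end{theorem}
\begin{proof}
Let $\A^{\to}$ be the category of arrows of $\A$, and let $i\colon\A\times\A\to\A^{\to}$ be the inclusion of the zero arrows. Every arrow $a\to b$ is an extension of $a\to0$ by $0\to b$, so $i$ is a d\'evissage functor. By Theorem~\ref{thm:devissage} and Lemma~\ref{lem:forced}, $\Phi i$ is an equivalence.

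Let $s,t\colon\A^{\to}\to\A$ be the source and target functors. Let $\alpha\colon s\Rightarrow t$ be the tautological transformation, and $\zeta\colon s\Rightarrow0\Rightarrow t$ the zero transformation. Then $\alpha i=\zeta i$, and hence $\Phi\alpha=\Phi\zeta$. Now restrict along the functor $\A\to\A^{\to}$ sending $a$ to $1_a$. We find that the composite
\[
 \Phi(1_\A)\Longrightarrow\Phi(0)\Longrightarrow\Phi(1_\A)
\]
is the identity. The composite in the other order is an endomorphism of a null $1$-cell, so it is also the identity. Thus the identity of $\Phi\A$ is null.
\end{proof}

So the passage to a sub-$2$-category of $\AbCat$ in \cite{CMV} cannot be replaced by an exact enlargement or localization within $2$-categories.

\subsection{Why there is no triangulated analogue}

\begin{theorem}\label{thm:triang}
Let $\Phi$ be an exact functor from $\Triang$ to a di-exact $\infty$-category, for example to an ordinary di-exact category. Then $\Phi(h\C)\simeq0$ for every small stable $\infty$-category $\C$.
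\end{theorem}
\begin{proof}
Let $\T$ be the homotopy category of the stable $\infty$-category of diagrams $c_1\to c_2\to c_3$ in $\C$. Write $c_{[i,j]}$ for the diagram equal to $c$ in positions $i,\dots,j$, with identity maps, and zero elsewhere. Consider the thick subcategories
\[
 \mathcal S=\{c_1\xrightarrow{\sim}c_2\to0\}\ \subseteq\
 \mathcal S'=\{c_1\to c_2\to0\},\qquad
 \N=\{0\to c_2\xrightarrow{\sim}c_3\}.
\]
Clearly $\mathcal S'\cap\N=0$. The square with corners $c_{[2,3]}$, $c_{[1,3]}$, $c_{[2,2]}$, $c_{[1,2]}$ is bicartesian in each position. It gives a triangle
\[
 c_{[2,3]}\longrightarrow c_{[1,3]}\oplus c_{[2,2]}\longrightarrow c_{[1,2]}\longrightarrow\Sigma c_{[2,3]} .
\]
So $\mathcal S\vee\N$ contains $c_{[2,2]}$. It then contains the cone $c_{[1,1]}$ of $c_{[2,2]}\to c_{[1,2]}$, and the fibre $c_{[3,3]}$ of $c_{[2,3]}\to c_{[2,2]}$. Every diagram is an iterated extension of diagrams concentrated in one position, so $\mathcal S\vee\N=\T$.

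Lemma~\ref{lem:forced}(ii) now gives $\Phi(\mathcal S'/\mathcal S)\simeq0$. The exact functor $\mathcal S'\to h\C$ taking the cofibre of $c_1\to c_2$ annihilates $\mathcal S$, and has the exact section $c\mapsto c_{[2,2]}$. Hence $h\C$ is a retract of $\mathcal S'/\mathcal S$, and $\Phi(h\C)\simeq0$.
\end{proof}

\subsection{Remaining questions}

Theorem~\ref{thm:K} computes the maps out of $\J$ and out of module categories of Artin algebras. We have no comparable description of $\Map_{\AbCat^{\di}}(\B,\A)$ for arbitrary $\B$, and we have not shown that these spaces are small. We also do not know whether every d\'evissage functor between Puppe exact categories is a Noether morphism, since the proof of Lemma~\ref{lem:theta} uses additivity. None of the results above depends on these points.

\begin{thebibliography}{99}

\bibitem{Afsa} F.~Afsa, \emph{Di-exact categories and lattices of normal subobjects}, arXiv:2411.18333.

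\bibitem{Barwick} C.~Barwick, \emph{On the algebraic $K$-theory of higher categories}, J. Topol. \textbf{9} (2016), 245--347.

\bibitem{BGT} A.~J. Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem{CZ} J.~A. Campbell and I.~Zakharevich, \emph{D\'evissage and localization for the Grothendieck spectrum of varieties}, arXiv:1811.08014.

\bibitem{CJMR} E.~Caviglia, Z.~Janelidze, L.~Mesiti and \"U.~Reimaa, \emph{Exactness of the $2$-categories of abelian and triangulated categories}, arXiv:2609.06278.

\bibitem{CMV} E.~Caviglia, L.~Mesiti and T.~Van der Linden, \emph{A two-categorical Snake Lemma}, arXiv:2609.06428.

\bibitem{Cisinski} D.-C. Cisinski, \emph{Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.

\bibitem{CJ} D.~Clausen and M.~\O. Jansen, \emph{The reductive Borel--Serre compactification as a model for unstable algebraic $K$-theory}, arXiv:2108.01924.

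\bibitem{Freyd} P.~Freyd, \emph{Abelian Categories}, Harper \& Row, 1964.

\bibitem{Grandis92} M.~Grandis, \emph{On the categorical foundations of homological and homotopical algebra}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{33} (1992), 135--175.

\bibitem{Grandis12} M.~Grandis, \emph{Homological Algebra: The Interplay of Homology with Distributive Lattices and Orthodox Semigroups}, World Scientific, 2012.

\bibitem{Grandis13} M.~Grandis, \emph{Homological Algebra in Strongly Non-Abelian Settings}, World Scientific, 2013.

\bibitem{Hinich} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. \textbf{18} (2016), 27--48.

\bibitem{Jansen} M.~\O. Jansen, \emph{Unstable algebraic $K$-theory: homological stability and other observations}, arXiv:2405.02065.

\bibitem{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. \textbf{431} (2007), 277--326.

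\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem{MV} R.~MacPherson and K.~Vilonen, \emph{Elementary construction of perverse sheaves}, Invent. Math. \textbf{84} (1986), 403--435.

\bibitem{PVdL} G.~Peschke and T.~Van der Linden, \emph{A homological view of categorical algebra}, arXiv:2404.15896.

\bibitem{Quillen} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem{Tabuada} G.~Tabuada, \emph{Higher $K$-theory via universal invariants}, Duke Math. J. \textbf{145} (2008), 121--206.

\bibitem{Waldhausen} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. \textbf{1126}, Springer, 1985, 318--419.

\bibitem{Yuan} A.~Yuan, \emph{Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. \textbf{36} (2023), 107--175.

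\end{thebibliography}
\end{document}
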